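\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cN}{\mathcal N}\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathscr D}\newcommand{\dif}{\mathrm d}\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\FT}{FT}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\Large Irregular Hodge numbers of quantum connections of Fano manifolds}
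\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary Fano manifold, we compute the irregular Hodge numbers of every pure Hodge structure on a direct summand of its quantum connection, up to the unavoidable shift on each irreducible constituent. As an application, the Hodge number conjecture of Katzarkov--Kontsevich--Pantev holds for every mirror pair whose connections are isomorphic compatibly with their Hermitian pairings. No hypothesis on filtrations or lattices is needed. If the superpotential is Morse, or the connection is irreducible, an abstract isomorphism suffices.
\end{abstract}

\tableofcontents

\section{Introduction}
Mirror symmetry predicts that the differential equation counting rational curves on a Fano manifold is solved by exponential integrals. Such integrals come with an irregular Hodge filtration. The subject of this paper is how much of that filtration the differential equation remembers.

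Let $X$ be a complex Fano manifold of dimension $n$. Quantum multiplication by $c_1=c_1(X)$ preserves each column
\[
\mathsf H^k=\bigoplus_{a-b=k-n}H^{a,b}(X)
\]
of the Hodge diamond. It defines the \emph{quantum connections} on $\Gm$,
\begin{equation}\label{eq:Q}
\cQ^k_X=\Bigl(\mathsf H^k\otimes\cO_{\Gm},\ \dif+(c_1\star_t)\frac{\dif t}{t}\Bigr).
\end{equation}
They have a regular singularity with unipotent monodromy at $0$. For $X=\mathbb P^n$ one obtains a pull-back of the Bessel connection. For a minuscule homogeneous space one obtains a pull-back of a Frenkel--Gross connection \cite{LT}. Qin, Sevenheck and Spacek \cite{QSS} showed that the irregular Hodge numbers of the latter are given by the cocharacter $\rho$.

For general $X$, the role of $2\rho$ is played by the Jacobson--Morozov cocharacter of the monodromy. If $\cN$ is a connection on $\Gm$ with unipotent monodromy, define numbers $b^\gamma(\cN)$ by letting each Jordan block of size $\ell+1$ contribute $1$ for $\gamma=-\frac\ell2,-\frac\ell2+1,\dots,\frac\ell2$. The hard Lefschetz theorem gives
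\begin{equation}\label{eq:bQ}
b^{p-k/2}(\cQ_X^k)=h^{p,n-q}(X)\qquad(p+q=k).
\end{equation}
By a \emph{pure Hodge structure of weight $r$ on $\cN$} we mean a polarizable real Hodge module $M$ of weight $r$ on $\A^1$, without constant summand, whose Fourier transform restricts to $\cN$.

\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold, $\cN$ a direct summand of $\cQ^k_X$, and $M$ a pure Hodge structure of weight $r$ on $\cN$. Write $\cN=\bigoplus_\nu\cN_\nu$ with $\cN_\nu$ irreducible. There are integers $m_\nu\equiv k\pmod 2$ such that
\[
h^p_\irr(M)=\sum_\nu b^{\,p-m_\nu/2}(\cN_\nu)\qquad\text{for all }p .
\]
If $\cN$ is irreducible, then $h^p_\irr(M)=b^{p-r/2}(\cN)$, and the limit mixed Hodge structure of $M$ at infinity is Hodge--Tate.
\end{theorem}

In general the connection cannot determine the $m_\nu$. For instance, if $M=M_1\oplus M_1$, the Hodge filtrations of two complex conjugate copies of $M_1$ may be shifted in opposite directions.

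\paragraph{Mirror symmetry.}
A Landau--Ginzburg model is a smooth quasi-projective variety $Y$ with a regular function $w$. The twisted de Rham groups $H^k_{\rm dR}(Y,tw)$ form a connection $\cG^k(Y,w)$ on $\Gm$. Katzarkov, Kontsevich and Pantev attached numbers $f^{p,q}(Y,w)$ and $h^{p,q}(Y,w)$ to such a model. They conjectured that both equal $h^{p,n-q}(X)$ when $(Y,w)$ is mirror to $X$ \cite[Conj.~3.6, 3.7]{KKP}. The definitions used below are given in Section~\ref{sec:KKP}.

\begin{theorem}\label{thm:KKP}
Let $X$ be a Fano manifold of dimension $n$. Let $(Y,w)$ be a Landau--Ginzburg model with $H^k(Y,w)$ pure of weight $k$, as is the case when $w$ is proper. Suppose that $\cG^k(Y,w)\cong\cQ^k_X$ as connections, and that one of the following holds.
\begin{enumerate}
\item[(a)] The isomorphism takes the Hermitian intersection pairing of $X$ to a geometric pairing. For $k=n=\dim Y$, it suffices that $(Y,w)$ and the isomorphism are defined over $\R$ and that the Poincar\'e pairings correspond.
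\item[(b)] The spectrum of $w$ in degree $k$ lies in $(\frac k2-1,\frac k2+1)$. This holds if $w$ is proper and Morse.
\item[(c)] The irreducible constituents of $\cQ^k_X$ have pairwise distinct ranks. This holds if $\cQ^k_X$ is irreducible.
\end{enumerate}
Then
\[
f^{p,q}(Y,w)=h^{p,q}(Y,w)=h^{p,n-q}(X)\qquad(p+q=k),
\]
and the limit of the mixed Hodge structures $H^k(Y,w^{-1}(x))$ as $x\to\infty$ is Hodge--Tate.
\end{theorem}

The conjecture has been verified for del Pezzo surfaces \cite{LP}, Fano threefolds \cite{CP}, toric complete intersections \cite{HL} and minuscule spaces \cite{QSS}. Shamoto \cite{Sha} and, in general, Qin--Zhang \cite{QZ} proved that $f^{p,q}=h^{p,q}$ is equivalent to the Hodge--Tate property. It is also well known that the conjecture follows if the mirror isomorphism identifies the Brieskorn lattice with the lattice of quantum cohomology, since that lattice defines the irregular Hodge filtration. Theorem~\ref{thm:KKP} makes no such assumption. The argument of \cite{QSS} also starts from a bare connection. It needs Jordan blocks of distinct sizes, and reaches that case through the representation theory of simple groups. We allow arbitrary Jordan blocks.

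\paragraph{Laurent polynomials.}
In the classification program of \cite{CCGGK}, a mirror is a Laurent polynomial whose constant terms give the quantum period of $X$. In Section~\ref{sec:Laurent} we show that the constant term series of \emph{every} Laurent polynomial generates an irreducible connection with a pure Hodge structure. For a mirror of $X$, this Hodge structure is Hodge--Tate at infinity if the small quantum cohomology of $X$ is semisimple, or if the whole $J$-function satisfies the equation of the period.

\paragraph{Idea of the proof of Theorem~\ref{thm:main}.}
Following \cite{SY,QSS}, we twist by a Kummer connection and take the inverse Fourier transform. This turns irregular Hodge numbers into the Hodge numbers of a variation on a punctured line. For the twist of order two, the transform of $\cQ^k_X$ is one of Dubrovin's second structure connections \cite{Dub}.

The new ingredient is a positivity argument. Gromov--Witten invariants are real, so the transform is isomorphic to the dual of the connection obtained by conjugating its coefficients. The Hodge--Riemann relations \emph{of $X$} say that the resulting pairing is definite on the primitive parts at infinity. The Hodge filtration of an irreducible variation is unique up to shift, so it is isotropic for this pairing. A definite space has no isotropic vectors, and this leaves one possible Hodge type on each primitive part. The use of a real structure to compare a signature with Hodge numbers is reminiscent of Arnold's treatment of the Petrovskii--Oleinik inequalities \cite{Arn}.

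\paragraph{Plan of the paper.}
Section~\ref{sec:Q} constructs the pairings, and Section~\ref{sec:H} proves Theorem~\ref{thm:main}. Sections~\ref{sec:KKP} and~\ref{sec:Laurent} contain the applications. Section~\ref{sec:ex} gives examples and states what remains open.

\paragraph{$\cD$-modules.}
All connections and $\cD$-modules are algebraic. The Fourier transform $\FT$ from $\A^1_x$ to $\A^1_t$ is given by $t=-\partial_x$, $\partial_t=x$. We write $j\colon\Gm\to\A^1_t$ for the inclusion and $\mathbb L=(\cO_{\Gm},\dif+\frac12\frac{\dif t}t)$. A superscript $c$ denotes base change by complex conjugation. Thus $E^c$ is obtained from $E$ by replacing each coefficient $g(x)$ with $\overline{g(\bar x)}$.

\section{Quantum connections}\label{sec:Q}

\subsection{Basic properties}
Fix $\tau\in H^2(X,\R)$, and count curves of class $\beta$ with weight $e^{\tau\cdot\beta}t^{c_1\cdot\beta}$. All our results hold for every such $\tau$. Then $c_1\star_t=\sum_{d\ge0}t^dU_d$ is a finite sum, and $L:=U_0$ is the cup product with the ample class $c_1$.

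Fix $k$ and put $H=\mathsf H^k$ and $U=\sum_dU_d$. Let $\eta$ act as $a$ on $H_a:=H^{a,a+n-k}(X)$, and let $S(u,v)=\int_Xu\cup\bar v$. We use three facts.
\begin{enumerate}
\item[(Q1)] $[\eta,U_d]=(1-d)U_d$.
\item[(Q2)] $S$ is a non-degenerate sesquilinear form on $H$, for which $U_d^*=U_d$ and $\eta^*=k-\eta$.
\item[(Q3)] The map $L^\ell\colon H_{(k-\ell)/2}\to H_{(k+\ell)/2}$ is bijective. If $0\neq u\in H_{(k-\ell)/2}$ and $L^{\ell+1}u=0$, then $S(u,L^\ell u)\ne0$.
\end{enumerate}
The first two hold because Gromov--Witten classes are symmetric algebraic classes with rational coefficients. The third consists of the hard Lefschetz theorem and the Hodge--Riemann relations; note that $H_a$ is a single Hodge component. By (Q1), the gauge transformation $u\mapsto t^\eta u$ identifies $\cQ^k_X$ with
\begin{equation}\label{eq:gauge}
\Bigl(H\otimes\cO_{\Gm},\ \dif+(tU-\eta)\frac{\dif t}t\Bigr).
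\end{equation}

\subsection{Anisotropic pairings}
Let $\Psi$ be a complex vector space with a non-degenerate sesquilinear form $S_0$ and a skew-adjoint nilpotent operator $N$. Let $W$ be the monodromy filtration of $N$ centered at $0$, and $P_\ell\subset\gr^W_\ell\Psi$ the primitive part. The form $S_0(u,N^\ell v)$ is well defined on $P_\ell$.

\begin{definition}
The triple $(\Psi,N,S_0)$ is \emph{anisotropic} if $S_0(u,N^\ell u)\neq0$ for all $\ell\geq0$ and all non-zero $u\in P_\ell$.
\end{definition}

\begin{lemma}\label{lem:summand}
Let $(\Psi,N,S_0)$ be anisotropic and let $\Psi=\Psi'\oplus\Psi''$ be an $N$-stable decomposition, not necessarily orthogonal. Then $S_0$ is non-degenerate on $\Psi'$, and $(\Psi',N,S_0)$ is anisotropic.
\end{lemma}
\begin{proof}
We have $P_\ell(\Psi)=P_\ell(\Psi')\oplus P_\ell(\Psi'')$. So the form on $P_\ell(\Psi')$ has no isotropic vector, and is therefore non-degenerate. By the Lefschetz decomposition, $S_0$ is non-degenerate on $\gr^W\Psi'$, hence on $\Psi'$.
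\end{proof}

In the frame \eqref{eq:Q}, define the \emph{Hermitian intersection pairing} by
\[
\langle u,v\rangle(t)=S\bigl((-1)^\eta u(t),\,v(-\bar t)\bigr).
\]

\begin{lemma}\label{lem:tpairing}
This pairing is flat, and it is non-zero on every non-zero direct summand of $\cQ^k_X$.
\end{lemma}
\begin{proof}
By (Q1) we have $(-1)^\eta(c_1\star_t)=-(c_1\star_{-t})(-1)^\eta$. Together with (Q2), this gives flatness. The lattice $H[t]$ has nilpotent residue $L$ at $0$. It is thus the Deligne lattice, and splits along any decomposition of the connection. Its fiber at $0$ is anisotropic by (Q3), so Lemma~\ref{lem:summand} applies.
\end{proof}

\subsection{The inverse Fourier transform}
For a connection $\cN$ on $\Gm$, put
\[
\Phi(\cN)=\FT^{-1}j_+(\cN\otimes\mathbb L).
\]
This is a fully faithful functor. Let $\Sigma$ be the set of eigenvalues of $U$; it is stable under conjugation by (Q2). Put
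\[
\kappa=\begin{cases}(k-1)/2,&k\text{ even},\\ k/2,&k\text{ odd},\end{cases}
\qquad B=\eta-\kappa,\qquad
G=\begin{cases}x-U,&k\text{ even},\\ B,&k\text{ odd}.\end{cases}
\]
The eigenvalues of $B$ lie in $\frac12+\Z$. In particular $B$ is invertible. We use the coordinate $s=1/x$ at infinity.

\begin{proposition}\label{prop:second}
\begin{enumerate}
\item The restriction $E$ of $\Phi(\cQ_X^k)$ to $\A^1\setminus\Sigma$ is the connection
\[
\bigl(H\otimes\cO,\ \dif+(x-U)^{-1}B\,\dif x\bigr).
\]
\item The formula $\cS(u,v)(x)=S\bigl(Gu(x),v(\bar x)\bigr)$ defines a flat perfect pairing $E\otimes E^c\to\cO$.
\item At infinity, $E$ has a logarithmic lattice on whose fiber $\Psi$ the operator $s\partial_s$ acts as $\kappa+N$, with $N$ nilpotent. The pairing $s^{-2\kappa}\cS$ is regular and perfect on this lattice. Its value $S_\infty$ at $s=0$ makes $(\Psi,N,S_\infty)$ anisotropic, and $P_\ell=0$ unless $\ell\equiv k\pmod2$.
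\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $M_B$ be the $\C[t]\langle\partial_t\rangle$-module generated by $H$ with the relations $t\partial_tv=tUv-Bv$. By \eqref{eq:gauge}, its localization at $t$ is $j_+(\cQ^k_X\otimes\mathbb L)$. The kernel and cokernel of the localization map are supported at $0$. On the graded pieces of the $V$-filtration of either module, $t\partial_t$ has eigenvalues in $\frac12+\Z$. So neither module has a subquotient supported at $0$, and the map is bijective.

In the variable $x$, the relations read $\partial_x(xv-Uv)=Bv$. Away from $\Sigma$ we may take the elements $xv-Uv$ as generators. This gives the stated connection.

(2) Flatness amounts to the identity
\[
\frac{\dif G}{\dif x}=G(x-U)^{-1}B+B^*(x-U)^{-1}G .
\]
For even $k$ we have $B^*=1-B$, and both sides equal $1$. For odd $k$ we have $B^*=-B$, and both sides vanish. In both cases $G$ is invertible away from $\Sigma$.

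(3) Use the frame $s^\eta v$, $v\in H$. By (Q1), we have $s^{-\eta}(sU)s^\eta=C(s)$, where $C(s)=\sum_d s^dU_d$. The matrix of $x\partial_x$ in this frame is therefore $(1-C(s))^{-1}B-\eta$. It is regular at $s=0$, and
\[
N=-L(1-L)^{-1}B=-LB-L^2B-\cdots .
\]
Since $B$ is a non-zero scalar on each $H_a$, property (Q3) shows that $W_\ell=\bigoplus_{a\ge(k-\ell)/2}H_a$. It also identifies $P_\ell$ with the primitive part of $H_{(k-\ell)/2}$. This gives the parity statement.

Next, (Q2) gives $\cS(s^\eta u,s^\eta v)=s^kS(s^{-\eta}Gs^\eta u,v)$. This equals $s^{2\kappa}S((1-C(s))u,v)$ for even $k$, and $s^{2\kappa}S(Bu,v)$ for odd $k$. So $S_\infty$ is perfect, and $N$ is skew-adjoint by flatness. Finally, $S(H_a,H_{a'})=0$ for $a+a'>k$. Hence, for $u\in H_{(k-\ell)/2}$, the number $S_\infty(u,N^\ell u)$ is a non-zero multiple of $S(u,L^\ell u)$. We conclude by (Q3).
\end{proof}

\section{The irregular Hodge numbers of quantum connections}\label{sec:H}

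\subsection{Recollections on exponential mixed Hodge structures}
We refer to \cite{KS}, \cite[Appendix]{FSY} and \cite{Sab}, and work with real coefficients. An exponential mixed Hodge structure is a mixed Hodge module on $\A^1$ without cohomology. There is an exact projector $\Pi$ onto this category, which kills the constant objects. The fiber of the Fourier transform at $t=1$ carries a functorial irregular Hodge filtration. We write $h^\gamma_\irr$ for the dimensions of its graded pieces, and put $h^\gamma_\irr(M)=h^\gamma_\irr(\Pi M)$. Additive convolution is a tensor product compatible with weights and with the irregular Hodge filtration.

The filtered stationary phase formula of Sabbah--Yu \cite[(7)]{SY}, in the form given by Qin--Zhang \cite[\S3]{QZ}, states that
\begin{equation}\label{eq:SP}
h^{p+\alpha}_\irr(M)=\dim\gr_F^p\psi_{1/x,\,e^{-2\pi i\alpha}}(\Pi M)\qquad(p\in\Z,\ 0\le\alpha<1).
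\end{equation}
We say that $M$ is \emph{Hodge--Tate at infinity} if $\psi_{1/x}\Pi M$ is Hodge--Tate.

In the next two lemmas, $M$ is a pure Hodge structure of weight $r$ on a connection $\cN$ with unipotent monodromy. The first is the Kummer twist argument of \cite{SY,QSS}.

\begin{lemma}\label{lem:twist}
The module $\Phi(\cN)$ is the intermediate extension of a polarizable real variation of Hodge structure $V$ of weight $r$, and $h^p_\irr(M)=\rk\gr^p_FV$. Decompositions of the flat bundle $V$ correspond to decompositions of $\cN$. Corresponding summands have the same rank, and their monodromies, at $\infty$ and $0$ respectively, have Jordan blocks of the same sizes.
\end{lemma}
\begin{proof}
Let $K=H^1(\A^1,y^2)$ be the Kummer Hodge module of order two. It has weight $1$, Fourier transform $j_+\mathbb L$, and $h^{1/2}_\irr(K)=1$. So $M*K$ has underlying module $\Phi(\cN)$, and $h_\irr^{p+1/2}(M*K)=h^p_\irr(M)$.

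The weight graded pieces of $M*K$ other than $\gr^W_{r+1}$ are constant. The only eigenvalue of the monodromy of $\cN\otimes\mathbb L$ is $-1$, so $\Phi(\cN)$ has no constant subquotient and no subquotient supported at a point. Hence $M*K$ is the intermediate extension of a variation of weight $r$. Formula \eqref{eq:SP} gives its Hodge numbers. The remaining assertions follow from the full faithfulness of $\Phi$ and the stationary phase isomorphism \cite{Mal} between nearby cycles at $x=\infty$ and vanishing cycles at $t=0$.
\end{proof}

\begin{lemma}[cf.~\cite{Sha,QZ}]\label{lem:HT}
If $h^p_\irr(M)=b^{p-r/2}(\cN)$ for all $p$, then $M$ is Hodge--Tate at infinity. In particular $\psi_{1/x}M$ is Hodge--Tate.
\end{lemma}
\begin{proof}
There is an exact sequence of mixed Hodge structures
\[
0\to\psi_{1/x}M\to\psi_{1/x}\Pi M\to H^0(\A^1,M)\to0 .
\]
The last term is an extension of $(\operatorname{coker}N)(-1)$ by a pure structure of weight $r$, where $N$ acts on $\psi_{1/x}M$ \cite{Zuc}. Since $\FT M$ is an intermediate extension at $0$, the Jordan blocks of size $\ell\geq1$ of $\psi_{1/x}M$ correspond to those of size $\ell+1$ of $\cN$. Such a block contributes the weights $r-\ell,\dots,r+\ell-2$ to the first term and $r+\ell$ to the last. It follows that $\dim\gr^W_{2p}\psi_{1/x}\Pi M=b^{p-r/2}(\cN)$ for $p\in\frac12\Z$.

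Let $e^{a,b}=e^{b,a}$ be the Hodge numbers of $\psi_{1/x}\Pi M$. By the hypothesis and \eqref{eq:SP},
\[
0=\sum e^{a,b}a^2-\sum e^{a,b}\Bigl(\frac{a+b}2\Bigr)^2=\sum e^{a,b}\Bigl(\frac{a-b}2\Bigr)^2 .\qedhere
\]
\end{proof}

\subsection{Variations with an anisotropic limit}
We need two classical theorems about a polarizable complex variation of Hodge structure on an algebraic curve.
\begin{enumerate}
\item[(D)] It is a direct sum of complex variations with irreducible flat bundles. On an irreducible flat bundle, the Hodge filtration is unique up to a shift of indices \cite[Prop.~1.13]{Del}.
\item[(S)] At a puncture, $F$ extends to a filtration of the Deligne lattice by subbundles. On the fiber, $NF^p\subset F^{p-1}$. The Lefschetz decomposition $\gr^W=\bigoplus N^iP_\ell$ is one of filtered spaces, where $N^i\colon P_\ell\to N^iP_\ell$ lowers the filtration index by exactly $i$ \cite{Sch,SS}.
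\end{enumerate}

\begin{proposition}\label{prop:key}
Let $E'$ be an irreducible direct summand of the connection $E$ of Proposition~\ref{prop:second}. Suppose that $E'$ underlies a polarizable complex variation with Hodge filtration $F$. Then there is an integer $m\equiv k\pmod2$ with the following properties.
\begin{enumerate}
\item The pairing $\cS$ is perfect on $E'$, and $(F^p)^\perp=F^{m+1-p}$.
\item The limit Hodge filtration on each primitive part $P_\ell(E')$ at infinity jumps only at $(m+\ell)/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The lattice of Proposition~\ref{prop:second} is a Deligne lattice. So the fiber $\Psi'$ of $E'$ at infinity is an $N$-stable summand of $\Psi$. By Lemma~\ref{lem:summand}, it is anisotropic and $\cS|_{E'}\neq0$. As $E'$ is irreducible, $\cS$ gives an isomorphism $E'^c\cong E'^\vee$.

The filtered connection $(E'^c,F^c)$ is again a polarizable variation. Indeed, it is obtained by pulling back the Hodge decomposition and the polarization along $x\mapsto\bar x$, and then passing to the complex conjugate bundle. Each operation exchanges forms of types $(1,0)$ and $(0,1)$, so their composite preserves the axioms. The dual $E'^\vee$ is also a polarizable variation. By (D), the isomorphism $E'^c\cong E'^\vee$ is filtered up to a shift. This proves (1) for some integer $m$.

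In the limit we get $S_\infty(F^p,F^{m+1-p})=0$. Let $0\ne u\in F^pP_\ell$. Then $N^\ell u\in F^{p-\ell}$ and $S_\infty(u,N^\ell u)\ne0$, so $2p-\ell\le m$. Thus every jump $p$ of $F$ on $P_\ell$ satisfies
\begin{equation}\label{eq:ineq}
p-\tfrac\ell2\le\tfrac m2 .
\end{equation}
By (S), such a jump contributes the jumps $p,p-1,\dots,p-\ell$ to $\Psi'$, and these have mean $p-\ell/2$. By (1), $\rk\gr_F^pE'=\rk\gr_F^{m-p}E'$, so the mean of all jumps on $\Psi'$ is $m/2$. Hence equality always holds in \eqref{eq:ineq}. This proves (2). Choosing $\ell$ with $P_\ell(E')\neq0$, we get $m\equiv\ell\equiv k\pmod2$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the variation of Lemma~\ref{lem:twist}. Its flat bundle is a direct summand of $E$. By (D), we can write $V_\C=\bigoplus E_\nu$ as a sum of complex variations with irreducible flat bundles. The corresponding summands of $\cN$ are, up to isomorphism, the $\cN_\nu$.

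Let $m_\nu$ be the integer attached to $E_\nu$ by Proposition~\ref{prop:key}. By part (2) of that proposition and (S), a Jordan block of size $\ell+1$ contributes one dimension to $\gr^p_FE_\nu$ for each $p=\frac{m_\nu-\ell}2,\dots,\frac{m_\nu+\ell}2$. Therefore
\[
\rk\gr^p_FE_\nu=b^{p-m_\nu/2}(\cN_\nu).
\]
Summing over $\nu$ gives the formula. If $\cN$ is irreducible, Hodge symmetry for the real variation $V$ forces $m_\nu=r$, and Lemma~\ref{lem:HT} applies.
\end{proof}

\section{The conjecture of Katzarkov--Kontsevich--Pantev}\label{sec:KKP}
Let $(Y,w)$ be a Landau--Ginzburg model and $p+q=k$. The exponential mixed Hodge structure $H^k(Y,w)$ has generic stalk $H^k(Y,w^{-1}(x))$ and Fourier transform $\cG^k=\cG^k(Y,w)$. Purity means that $H^k(Y,w)=\Pi M$ for a pure Hodge structure $M$ of weight $k$ on $\cG^k$. We assume this, and that the monodromy of $\cG^k$ is unipotent.

By \cite{ESY}, the numbers $f^{p,q}$ of \cite{KKP} are irregular Hodge numbers. The numbers $h^{p,q}$, normalized as in \cite{LP}, are the dimensions of the pieces $\gr_{2p}$ of the monodromy filtration on $H^k(Y,w^{-1}(x))$ centered at $k$. Thus
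\begin{equation}\label{eq:fh}
f^{p,q}(Y,w)=h^p_\irr(M),\qquad h^{p,q}(Y,w)=b^{p-k/2}(\cG^k).
\end{equation}
Both are symmetric in $p$ and $q$, so the order of the indices is immaterial.

\paragraph{Geometric pairings.}
The Fourier transform of an isomorphism of Hodge modules $M^c\to(\mathbb DM)(-k)$ is a flat pairing on $\cG^k$, sesquilinear with respect to $t\mapsto-\bar t$. We call its non-zero multiples \emph{geometric}. If $(Y,w)$ is defined over $\R$, then $M^c\cong M$, and Poincar\'e duality gives such a pairing for $k=\dim Y$. When $w$ is proper, one obtains examples for every $k$ by composing with the hard Lefschetz isomorphism of a real ample class.

\paragraph{The spectrum.}
Let $E'$ be a polarizable complex variation on $\A^1\setminus\Sigma$. For $z\in\Sigma$ and $\alpha\in(-1,0]$, let $\psi_z^\alpha$ be its nearby cycles with residue $\alpha$, with the limit Hodge filtration. Put $\phi^\alpha_z=\psi^\alpha_z$ for $\alpha\ne0$, and $\phi^0_z=\psi^0_z/\ker N$. The multiset $\mathrm{Sp}(E')$ consists of the numbers $p-\alpha$ with multiplicity $\sum_z\dim\gr^p_F\phi^\alpha_z$.

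The \emph{spectrum of $w$ in degree $k$} is $\mathrm{Sp}(V)-\frac12$, with $V$ as in Lemma~\ref{lem:twist}. By the Thom--Sebastiani theorem (see \cite{DS}), this is the usual Hodge spectrum of the vanishing cycles of $M$. A Morse point contributes $\frac12\dim Y$, in degree $k=\dim Y$. Condition (b) allows, for example, all isolated singularities of corank at most two.

\begin{lemma}\label{lem:spec}
In Proposition~\ref{prop:key}, the multiset $\mathrm{Sp}(E')$ is non-empty and symmetric about $(m+1)/2$.
\end{lemma}
\begin{proof}
If it were empty, all finite local monodromies would be trivial. This is impossible, since the monodromy at infinity has eigenvalue $-1$.

Limit Hodge filtrations are compatible with duality and with conjugation. For $\alpha\neq0$, the pairing $\cS$ therefore pairs $\gr_F^p\phi_z^\alpha$ perfectly with $\gr_F^{m-p}\phi_{\bar z}^{-1-\alpha}$. Since $N$ is strict, the form $\cS(u,Nv)$ pairs $\gr^p_F\phi^0_z$ perfectly with $\gr_F^{m+1-p}\phi^0_{\bar z}$. In both cases the two spectral numbers add up to $m+1$.
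\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KKP}]
Apply Section~\ref{sec:proof} to $\cN=\cG^k\cong\cQ^k_X$. It suffices to show that $m_\nu=k$ for every $\nu$. The equalities then follow from Theorem~\ref{thm:main}, \eqref{eq:bQ} and \eqref{eq:fh}, and the last assertion follows from Lemma~\ref{lem:HT}.

(a) Let $\sigma\colon M^c\to(\mathbb DM)(-k)$ induce a multiple of the Hermitian intersection pairing. Let $M_\nu$ be the summand of the $\cD$-module $M$ that corresponds to $E_\nu$. By Lemma~\ref{lem:tpairing}, the component $M_\nu^c\to\mathbb DM_\nu$ of $\sigma$ is non-zero, hence an isomorphism.

We have $K^c\cong K\cong(\mathbb DK)(-1)$. Moreover, the convolutions of $K$ with $M$ with and without compact supports agree, because $j_\dagger(\cN\otimes\mathbb L)=j_+(\cN\otimes\mathbb L)$. So convolving $\sigma$ with $K$ gives an isomorphism of variations $V^c\to V^\vee(-k)$ whose component $E_\nu^c\to E_\nu^\vee(-k)$ is an isomorphism. The Hodge numbers of $E_\nu$ are then symmetric about $k/2$, that is, $m_\nu=k$.

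(b) The multiset $\mathrm{Sp}(E_\nu)$ is part of $\mathrm{Sp}(V)$, so it lies in $(\frac{k+1}2-1,\frac{k+1}2+1)$. Lemma~\ref{lem:spec} gives $|m_\nu-k|<2$. Since $m_\nu\equiv k\pmod 2$, we get $m_\nu=k$.

(c) A polarization gives $V\cong V^\vee(-k)$. As the ranks are distinct, it maps $E_\nu$ onto $E_\nu^\vee(-k)$. We conclude as in (a).
\end{proof}

\section{Laurent polynomial mirrors}\label{sec:Laurent}
Let $f$ be a Laurent polynomial on a torus $T$ of dimension $d$. We make no non-degeneracy assumption. Writing $\mathrm{CT}$ for the constant term, put
\[
\pi_f(t)=\sum_{i\ge0}\mathrm{CT}(f^i)\frac{t^i}{i!},\qquad \cN_f=\C[t^{\pm1}]\langle\partial_t\rangle\cdot\pi_f .
\]
A closely related irreducibility statement for the Picard--Fuchs operator is asserted in \cite{CCGGK}. We give a proof of the form that we need.

\begin{proposition}\label{prop:Laurent}
The module $\cN_f$ is an irreducible connection. It has a pure Hodge structure $M_f$ such that $\Pi M_f$ is a subquotient of $H^d(T,f)$.
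\end{proposition}
\begin{proof}
Put $\mathcal M=H^d(T,f)$. Let $\omega$ be the section of $\cG^d(T,f)$ given by the invariant volume form. Integration against $e^{tf}$ over the compact torus gives a $\cD$-linear map $I\colon\cG^d(T,f)\to\cO^{\rm an}(\C^\times)$, normalized by $I(\omega)=\pi_f\neq0$.

By Yu's description of the filtration \cite{Yu,ESY}, on $H^d_{\rm dR}(T,tf)$ we have $F_\irr^{\gamma}=0$ for $\gamma>d$, and $F^d_\irr$ is the image of the logarithmic $d$-forms. These are the multiples of $\omega$. By \eqref{eq:SP}, the numbers $h^\gamma_\irr$ are additive in exact sequences and unchanged by rescaling $x$. Hence $h^d_\irr(\mathcal M)=1$. Choose subobjects $R\subset R'\subset\mathcal M$ with $R'/R$ simple and $h^d_\irr(R'/R)=1$. Write $R'/R=\Pi M_f$ with $M_f$ a simple Hodge module.

Since $F^d_\irr$ vanishes on every fiber of $\FT(\mathcal M/R')$ over $\Gm$, the section $\omega$ lies in $\FT R'$. Next, \eqref{eq:SP} shows that $\gr_F^dR_x=0$ for general $x$. So the morphism of mixed Hodge structures
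\[
\varepsilon\colon\mathcal M_x=H^d(T,f^{-1}(x))\longrightarrow H^d(T)=\R(-d)
\]
vanishes on $R_x$. Under the functorial comparison between de Rham and Betti fibers \cite{HR}, the map $I$ is $\varepsilon$ followed by evaluation on the compact torus. Thus $I$ vanishes on $\FT R$. It induces a map on $\FT M_f|_{\Gm}$ whose image contains $\pi_f$.

It remains to show that $M_f$ is simple as a $\cD$-module. The real vector space $\mathrm{Hom}_{\rm MHS}((R'/R)_x,\R(-d))$ contains $\varepsilon\ne0$, and its dimension is at most $\dim\gr_F^d(R'/R)_x=1$. The division algebra of Hodge endomorphisms of $M_f$ acts on it, so this algebra is $\R$. The projectors of a decomposition as in (D) lie in its complexification, so there is only one summand. The same holds if $M_f$ is supported at a point. Therefore $\FT M_f|_{\Gm}$ is irreducible, and $I$ maps it isomorphically onto $\cN_f$.
\end{proof}

Recall that the components of the small $J$-function of $X$ are the values on the section $1$ of a basis of solutions of $\cQ_X^n$. The component along $H^0(X)$ is the quantum period $G_X(t)$. One calls $f$ a \emph{mirror} of $X$ if $\pi_f=G_X$ \cite{CCGGK}.

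\begin{theorem}\label{thm:Laurent}
Let $f$ be a mirror of a Fano manifold $X$. Assume that one of the following holds.
\begin{enumerate}
\item Every differential operator that annihilates $G_X$ annihilates the $J$-function.
\item The even small quantum cohomology ring of $X$ at $\tau$ is semisimple.
\end{enumerate}
Then $M_f$ is Hodge--Tate at infinity, and $h^p_\irr(M_f)=b^{p-r/2}(\cN_f)$, where $r$ is its weight.
\end{theorem}
\begin{proof}
The connection $\cN_f$ is a quotient of the subconnection $\cD\cdot1$ of $\cQ^n_X$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:Laurent}, it suffices to show that it is isomorphic to a direct summand.

(1) Here $\cD\cdot1\cong\cN_f$ is irreducible. The function $\langle(t\nabla_{\partial_t})^n1,1\rangle$ takes the value $\pm\int_Xc_1^n\neq0$ at $t=0$. So the Hermitian intersection pairing is perfect on $\cD\cdot1$, and the orthogonal is a complement.

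(2) We show that $\cQ^n_X$ is semisimple. Use the frame \eqref{eq:gauge}, and extend a subconnection of rank $e$ to a subbundle $\cP$ of the trivial bundle on $\mathbb P^1_t$.

By semisimplicity of the ring, a gauge transformation over $\C[[1/t]]$ brings \eqref{eq:gauge} to the form $\dif+(t\Lambda-\frac n2)\frac{\dif t}t$ with $\Lambda$ constant and diagonal. This holds also when eigenvalues coincide; see \cite[Thm.~8.15]{Tel} and \cite[\S2.5]{GGI}. Every formal subconnection of this model is spanned by a constant $\Lambda$-stable subspace. So $\det\cP$ has residue $en/2$ at infinity.

The fiber $\cP_0$ at $0$ is $\eta$-stable. It is also $L$-stable. Indeed, let $v=v_0+tv_1+\cdots$ be a local section of $\cP$ with $v_0\in H_a$. The section $t^{-1}(t\nabla_{\partial_t}+a)v$ has value $(1+a-\eta)v_1+Uv_0$ at $0$, and the component of this vector in $H_{a+1}$ is $Lv_0$.

The residue theorem and hard Lefschetz now give
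\[
\deg\cP=\tr\bigl(\eta-\tfrac n2\mid\cP_0\bigr)\ge0 .
\]
A subbundle of a trivial bundle has degree at most $0$, with equality only if it is constant. So $\cP=\cP_0\otimes\cO$ and the trace vanishes. The latter means that $\cP_0$ itself satisfies hard Lefschetz. By (Q3), $S$ is then non-degenerate on $\cP_0$. The orthogonal of $\cP_0$ is stable under $U$ and $\eta$ by (Q2), and gives a complementary subconnection.
\end{proof}

\section{Examples and remaining questions}\label{sec:ex}

\subsection{Repeated Jordan blocks}
The Grassmannian $\mathrm{Gr}(3,9)$ has dimension $18$. Its even Betti numbers up to the middle are $1,1,2,3,4,5,7,7,8,8$. So the monodromy of its quantum connection has Jordan blocks of sizes
\[
19,\ 15,\ 13,\ 11,\ 9,\ 7,\ 7,\ 3 .
\]
The Jordan type alone allows the plane $P_6$ to have Hodge types $(p,q)$ and $(q,p)$ with $p\ne q$. In \cite{QSS} this is excluded by passing to another representation of $\mathrm{SL}_9$. Proposition~\ref{prop:key} excludes it because the intersection form is definite on the primitive part of $H^{12}$, a reason that is available on every Fano manifold.

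\subsection{A connection that is not quantum}
Take a Lefschetz pencil of quartic surfaces with a smooth member at infinity. Let $M$ be the intermediate extension to $\A^1$ of the primitive cohomology of the members. Its Fourier transform is irreducible and has unipotent monodromy at $0$. However, $\psi_{1/x}M$ is the primitive cohomology of a K3 surface, which is not Hodge--Tate. So the conclusion of Theorem~\ref{thm:main} fails for general geometric connections, and this one is not a direct summand of any $\cQ^k_X$.

\subsection{Existence and the Hodge filtration}
Two questions are not settled here. First, we do not construct a Hodge structure on $\cQ^k_X$, or a mirror, for an arbitrary Fano manifold. Second, we determine the irregular Hodge numbers and not the filtration itself. We expect that, when all $m_\nu$ equal $k$, the Brieskorn lattice is the lattice $H[t^{-1}]$ of \eqref{eq:gauge}, up to a power of $t$. This would extend to all Fano manifolds the conjecture made for Frenkel--Gross connections in \cite[\S6]{QSS}.

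\begin{thebibliography}{CCGGK}
\bibitem[Arn]{Arn} V.~I.~Arnold, \emph{Index of a singular point of a vector field, the Petrovskii--Oleinik inequality, and mixed Hodge structures}, Funct. Anal. Appl. 12 (1978).
\bibitem[CP]{CP} I.~Cheltsov, V.~Przyjalkowski, \emph{Katzarkov--Kontsevich--Pantev conjecture for Fano threefolds}, arXiv:1809.09218.
\bibitem[CCGGK]{CCGGK} T.~Coates, A.~Corti, S.~Galkin, V.~Golyshev, A.~Kasprzyk, \emph{Mirror symmetry and Fano manifolds}, European Congress of Mathematics (Krak\'ow, 2012), EMS, 2013.
\bibitem[Del]{Del} P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Progr. Math. 67, Birkh\"auser, 1987.
\bibitem[DS]{DS} M.~Dettweiler, C.~Sabbah, \emph{Hodge theory of the middle convolution}, Publ. RIMS 49 (2013).
\bibitem[Dub]{Dub} B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in The Painlev\'e property, Springer, 1999.
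\bibitem[ESY]{ESY} H.~Esnault, C.~Sabbah, J.-D.~Yu, \emph{$E_1$-degeneration of the irregular Hodge filtration}, J. Reine Angew. Math. 729 (2017).
\bibitem[FSY]{FSY} J.~Fres\'an, C.~Sabbah, J.-D.~Yu, \emph{Hodge theory of Kloosterman connections}, Duke Math. J. 171 (2022).
\bibitem[GGI]{GGI} S.~Galkin, V.~Golyshev, H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).
\bibitem[HL]{HL} A.~Harder, S.~Lee, \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, preprint.
\bibitem[HR]{HR} M.~Hien, C.~Roucairol, \emph{Integral representations for solutions of exponential Gauss--Manin systems}, Bull. Soc. Math. France 136 (2008).
\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Bogomolov--Tian--Todorov theorems for Landau--Ginzburg models}, J. Differential Geom. 105 (2017).
\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
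\bibitem[LT]{LT} T.~Lam, N.~Templier, \emph{The mirror conjecture for minuscule flag varieties}, Duke Math. J. 173 (2024).
\bibitem[LP]{LP} V.~Lunts, V.~Przyjalkowski, \emph{Landau--Ginzburg Hodge numbers for mirrors of del Pezzo surfaces}, Adv. Math. 329 (2018).
\bibitem[Mal]{Mal} B.~Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progr. Math. 96, Birkh\"auser, 1991.
\bibitem[QSS]{QSS} Y.~Qin, C.~Sevenheck, P.~Spacek, \emph{Irregular Hodge numbers of Frenkel--Gross connections}, arXiv:2412.05849.
\bibitem[QZ]{QZ} Y.~Qin, D.~Zhang, \emph{Classical and irregular Hodge numbers}, arXiv:2603.06040.
\bibitem[Sab]{Sab} C.~Sabbah, with the collaboration of J.-D.~Yu, \emph{Irregular Hodge theory}, M\'em. Soc. Math. Fr. 156 (2018).
\bibitem[SS]{SS} C.~Sabbah, C.~Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, preprint, 2022.
\bibitem[SY]{SY} C.~Sabbah, J.-D.~Yu, \emph{Irregular Hodge numbers of confluent hypergeometric differential equations}, \'Epijournal G\'eom. Alg\'ebrique 3 (2019).
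\bibitem[Sch]{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem[Sha]{Sha} Y.~Shamoto, \emph{Hodge--Tate conditions for Landau--Ginzburg models}, Publ. RIMS 54 (2018).
\bibitem[Tel]{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).
\bibitem[Yu]{Yu} J.-D.~Yu, \emph{Irregular Hodge filtration on twisted de Rham cohomology}, Manuscripta Math. 144 (2014).
\bibitem[Zuc]{Zuc} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).
\end{thebibliography}
\end{document}
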